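\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\cM{\mathcal M}
\newcommand\cF{\mathcal F}
\newcommand\Ad{\operatorname{Ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of magnetic gap-labelling in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a minimal action of $\Z^3$ on a Cantor set, an invariant probability measure and a constant magnetic field, Benameur and Mathai showed that the magnetic gap-labelling group lies in the magnetic frequency group. We prove this from the Pimsner--Voiculescu sequence and Pimsner's trace formula for crossed products by $\Z$. We use no index theorem for foliations and no Chern character, and we do not assume the zero-field case. We also give a short proof of their theorem on realising labels, and show by an example that strong minimality does not force the two groups to be equal.
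\end{abstract}

\maketitle

\section{Introduction}

Bellissard's gap-labelling problem \cite{Bellissard} asks which values the integrated density of states of an aperiodic solid can take on spectral gaps. For an action of $\Z^n$ on a Cantor set $\Sigma$ with invariant probability measure $\mu$, one has to find the range of the trace on $K_0(C(\Sigma)\rtimes\Z^n)$. The predicted answer is the group $\Z[\mu]$ generated by the measures of clopen sets. It was confirmed in 2D in \cite{vanElst} and in 3D in \cite{BKL}. We refer to \cite{Matui} for the present status of the higher dimensions.

A constant magnetic field, given by a skew-symmetric matrix $\Theta$, twists the crossed product by a multiplier $\sigma$. Benameur and Mathai \cite{BM} conjectured an upper bound for the range of the trace in this case. Their main theorem \cite[Theorem 7.1]{BM} establishes it for minimal actions in 3D:
\begin{equation}\label{main}
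\tau\big(K_0(C(\Sigma)\rtimes_\sigma\Z^3)\big)\;\subset\;
\Z[\mu]+\Theta_{12}\Z_{12}[\mu]+\Theta_{13}\Z_{13}[\mu]+\Theta_{23}\Z_{23}[\mu],
\end{equation}
with the groups $\Z_{ij}[\mu]$ of Definition \ref{groups} below. Their proof passes to the suspension of $\Sigma$. It combines a twisted Connes--Thom isomorphism, a twisted measured index theorem for foliations, the zero-field theorem of \cite{BKL}, and a computation of cup products in group cohomology. The later proof in \cite{BM2}, valid whenever the Chern character is integral, rests on the same index theorem.

We prove \eqref{main} in two steps, working only with crossed products by $\Z$. First, switching off $\Theta_{12}$ changes each label by an element of $\Theta_{12}\Z_{12}[\mu]$ (Proposition \ref{remove}). This takes a few lines, and already gives \eqref{main} if one grants the zero-field theorem, as is done in \cite{BM}. Second, when at most one component of the field is nonzero, every label is accounted for by explicit pairs of unitaries that commute up to a scalar (Proposition \ref{one}). This step includes the zero-field theorem. Neither step uses minimality or freeness, and the 2D case is obtained on the way.

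Section \ref{reverse} concerns the reverse inclusion and is not needed for \eqref{main}. There we reprove \cite[Theorem 8.1]{BM}, replacing its combinatorics by induction from a subgroup of finite index. We also examine \cite[Corollary 7.6]{BM}, which asserts equality in \eqref{main} when each generator acts minimally. We prove this for fields with one component, and show that it is false for general fields.

The ingredients have a history. Computing traces by determinants is due to Pimsner \cite{Pimsner} and Exel \cite{Exel}. The first step is a discrete form of the integrated St\v{r}eda formula, which Kellendonk \cite{Kellendonk} used for magnetic gap-labelling in 2D; see also \cite{Elliott} and \cite[Chapter 5]{PS}. The work closest to the second step is that of Matui \cite{Matui} on free actions without a field. He also applies Pimsner's formula, and he attaches $K$-theory classes to cocycles by a different construction. His determinant argument loses a factor of two, which he removes for $\Z^3$ by means of mapping tori and Connes' pairing. Our unitaries come from the classical skew product and Kakutani tower constructions, and their exact commutation relation avoids this factor.

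\tableofcontents

\section{The magnetic gap-labelling group}

\subsection{Definitions}
Let $T_1,T_2,T_3$ be commuting homeomorphisms of a Cantor set $\Sigma$ which preserve a Borel probability measure $\mu$. Put
\[
\cM=C(\Sigma,\Z),\qquad T_jf=f\circ T_j^{-1},\qquad d_j=T_j-1,\qquad e(t)=\exp(2\pi i t).
\]
Superscripts denote invariants and subscripts denote coinvariants. Thus $\cM^{T_3}=\ker d_3$ and $\cM_{T_3}=\cM/d_3\cM$.

For a real skew-symmetric $3\times3$ matrix $\Theta$, the twisted crossed product $A=C(\Sigma)\rtimes_\sigma\Z^3$ is the universal $C^*$-algebra generated by $C(\Sigma)$ and unitaries $u_1,u_2,u_3$ with
\[
u_jfu_j^*=T_jf,\qquad u_ku_j=e(\Theta_{jk})\,u_ju_k.
\]
By amenability it agrees with the reduced twisted crossed product. Its trace $\tau$ sends $fu_1^{n_1}u_2^{n_2}u_3^{n_3}$ to $\mu(f)$ if $n_1=n_2=n_3=0$, and to $0$ otherwise. Traces are extended to matrices without normalisation.

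\begin{definition}[\cite{BM}]\label{groups}
The \emph{magnetic gap-labelling group} is $G(\Theta)=\tau(K_0(A))$. For $\{i,j,k\}=\{1,2,3\}$ let
\[
\Z[\mu]=\mu(\cM),\qquad \Z_{ij}[\mu]=\mu\big((\cM_{T_k})^{T_i,T_j}\big).
\]
The \emph{magnetic frequency group} is the right-hand side of \eqref{main}.
\end{definition}

\subsection{Crossed products by $\Z$}
We recall the two general theorems on which the proof rests. Let $C$ be a unital $C^*$-algebra with an automorphism $\alpha$, and let $u\in C\rtimes_\alpha\Z$ be the canonical unitary, so that $\alpha=\Ad u$ on $C$. Pimsner and Voiculescu \cite{PV} give exact sequences
\begin{equation}\label{PV}
0\longrightarrow K_i(C)_\alpha\overset{\iota}{\longrightarrow}K_i(C\rtimes_\alpha\Z)
\overset{\partial}{\longrightarrow}K_{1-i}(C)^\alpha\longrightarrow0,\qquad i=0,1.
\end{equation}
Here $\iota$ is induced by inclusion. Up to sign, $\partial$ is the boundary map of the Toeplitz extension, which is generated by $C\otimes1$ and $u\otimes s$, with $s$ the unilateral shift. By naturality and homotopy invariance, \eqref{PV} is equivariant for every automorphism of $C\rtimes_\alpha\Z$ that maps $C$ onto itself and multiplies $u$ by a scalar.

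Let $\tau$ be an $\alpha$-invariant tracial state on $C$, extended canonically to the crossed product. The de la Harpe--Skandalis determinant \cite{HS} is the homomorphism $\Delta$ from the identity component of $U_\infty(C)$ to $\R/\tau(K_0(C))$ such that $\Delta(e(h))=\tau(h)$ for all self-adjoint matrices $h$. It is invariant under conjugation by any unitary matrix over $C$.

\begin{theorem}[Pimsner {\cite{Pimsner}; see \cite[Theorem 10.10.4]{Blackadar}}]\label{pimsner}
The formula $\rho_\alpha[w]=\Delta(\alpha(w)w^*)$ defines a homomorphism
\[
\rho_\alpha:K_1(C)^\alpha\longrightarrow\R/\tau(K_0(C)),
\]
and $\tau(K_0(C\rtimes_\alpha\Z))$ is the inverse image in $\R$ of the range of $\rho_\alpha$.
\end{theorem}

If $v^*v=vv^*=p$ is a projection, we write $\tilde v=v+1-p$, and $[v]$ for the $K_1$-class of $\tilde v$. If moreover $v\in M_N(C)u$, we call $v$ \emph{homogeneous with support $p$}. In this case $p\in M_N(C)$.

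\begin{lemma}\label{homogeneous}
With a suitable choice of the sign of $\partial$, the following hold.
\begin{enumerate}
\item If $v$ is homogeneous with support $p$, then $\partial[v]=[p]$.
\item The group $K_1(C\rtimes_\alpha\Z)$ is generated by the image of $K_1(C)$ and the classes of homogeneous elements.
\item Let $w$ be homogeneous with support $p$, and let $v$ be a unitary of $pM_N(C)p$. Then $[wvw^*]=\alpha_*[v]$ in $K_1(C)$. If $wvw^*=e(\theta)v$, then $\rho_\alpha[v]=\theta\,\tau(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The unitary $\tilde v$ lifts to the isometry $v\otimes s+(1-p)\otimes1$, whose defect projection is $p\otimes(1-ss^*)$.

(2) Let $[p]-[1_n]\in K_0(C)$ be invariant. After adding an identity matrix to both terms, there is a matrix $z$ over $C$ with $zz^*=p$ and $z^*z=\alpha(p)$. Then $zu$ is homogeneous with support $p$, so $\partial([zu]-n[u])=[p]-[1_n]$. Now use \eqref{PV}.

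(3) The element $wu^*\in M_N(C)$ is a partial isometry from $\alpha(p)$ to $p$. After enlarging $N$, it extends to a unitary $Z$. Replacing $Z$ by $Z\oplus Z^*$, we may assume that $Z$ is connected to $1$. We have $Z\alpha(\tilde v)Z^*=wvw^*+1-p$, which proves the first claim. If $wvw^*=e(\theta)v$, this identity gives
\[
\alpha(\tilde v)\tilde v^*=Z^*\cdot e(\theta p)\cdot\tilde vZ\tilde v^*,
\]
and the determinants of the outer factors cancel.
\end{proof}

\section{The 2D case}

We adjoin the generators in the order $u_3,u_1,u_2$:
\[
D=C^*(C(\Sigma),u_3)\;\subset\;B=C^*(D,u_1)\;\subset\;A=C^*(B,u_2).
\]
Each step is a crossed product by $\Z$. Since $K_0(C(\Sigma))=\cM$ and $K_1(C(\Sigma))=0$, the sequence \eqref{PV} gives identifications
\begin{equation}\label{KD}
K_0(D)=\cM_{T_3},\qquad \kappa:\cM^{T_3}\overset{\cong}{\longrightarrow}K_1(D),
\end{equation}
under which $\Ad u_j$ acts as $T_j$ and the trace on $K_0(D)$ is $\mu$. The group $\cM^{T_3}$ is generated by the indicator functions $\chi_E$ of $T_3$-invariant clopen sets, and $\kappa(\chi_E)=[\chi_Eu_3]$ by Lemma \ref{homogeneous}(1).

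Every 2D magnetic algebra occurs as $B$. The next statement is therefore the 2D theorem; for minimal actions of $\Z^2$ it is \cite[Corollary 5.3]{BM}.

\begin{proposition}\label{2D}
We have $\tau(K_0(B))=\Z[\mu]+\Theta_{13}\,\mu(\cM^{T_1,T_3})$.
\end{proposition}

\begin{proof}
By \eqref{KD}, the part of $K_1(D)$ fixed by $\Ad u_1$ is generated by the classes $[\chi_Eu_3]$ with $E$ invariant under $T_1$ and $T_3$. Since $\Ad u_1$ multiplies $\chi_Eu_3$ by $e(-\Theta_{13})$, we have $\rho_{\Ad u_1}[\chi_Eu_3]=-\Theta_{13}\,\mu(E)$. Apply Theorem \ref{pimsner}.
\end{proof}

\section{The 3D case}

\begin{theorem}\label{3D}
For every action of $\Z^3$ on a Cantor set, every invariant probability measure $\mu$ and every $\Theta$,
\[
G(\Theta)\;\subset\;\Z[\mu]+\Theta_{12}\Z_{12}[\mu]+\Theta_{13}\Z_{13}[\mu]+\Theta_{23}\Z_{23}[\mu].
\]
\end{theorem}

The plan is as follows. Proposition \ref{remove} lets us switch off two components of the field. Lemma \ref{tower} then constructs the unitaries with which Proposition \ref{one} computes the remaining group. Throughout, $\alpha$ is the automorphism $\Ad u_2$ of $B$, and $\iota,\partial$ are the maps of \eqref{PV} for $B=D\rtimes\Z$. By equivariance and \eqref{KD},
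\begin{equation}\label{invariant}
\partial\big(K_1(B)^\alpha\big)\subset(\cM_{T_3})^{T_1,T_2}.
\end{equation}

\subsection{Switching off a component of the field}

\begin{proposition}\label{remove}
Let $\Theta'$ be obtained from $\Theta$ by replacing $\Theta_{ij}$ and $\Theta_{ji}$ by zero. Then
\[
G(\Theta)\subset G(\Theta')+\Theta_{ij}\Z_{ij}[\mu].
\]
\end{proposition}

\begin{proof}
Renumbering the generators, we may take $(i,j)=(1,2)$. The algebra attached to $\Theta'$ is $B\rtimes_{\alpha'}\Z$, where $\alpha=\gamma\alpha'$ and $\gamma$ is the automorphism of $B$ that fixes $D$ and multiplies $u_1$ by $e(\Theta_{12})$. As $\gamma$ is homotopic to the identity, $K_1(B)^\alpha=K_1(B)^{\alpha'}$. On this group $\rho_\alpha=\rho_\gamma+\rho_{\alpha'}$, because
\[
\alpha(w)w^*=\gamma(\alpha'(w))\,\alpha'(w)^*\cdot\alpha'(w)w^*.
\]
Moreover, for every $x\in K_1(B)$,
\[
\rho_\gamma(x)=\Theta_{12}\,\tau(\partial x)\pmod{\tau(K_0(B))}.
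\]
It suffices to check this on the generators of Lemma \ref{homogeneous}(2). Both sides vanish on the image of $K_1(D)$. For $v$ homogeneous with support $p$, we have $\gamma(\tilde v)\tilde v^*=e(\Theta_{12}p)$ and $\partial[v]=[p]$, so both sides are $\Theta_{12}\tau(p)$.

If $x$ is $\alpha$-invariant, then $\tau(\partial x)\in\Z_{12}[\mu]$ by \eqref{invariant}. The result follows from Theorem \ref{pimsner} applied to $\alpha$ and $\alpha'$.
\end{proof}

\subsection{Fields with one component}
In this subsection $\Theta_{13}=\Theta_{23}=0$ and $\theta=\Theta_{12}$, which may also be zero. A \emph{cocycle} is a triple $c=(c_1,c_2,c_3)\in\cM^3$ with $d_jc_k=d_kc_j$ for all $j,k$. We shall first consider triples which satisfy only
\begin{equation}\label{partial}
d_1c_3=d_3c_1,\qquad d_2c_3=d_3c_2.
\end{equation}
The \emph{defect} of such a triple is $h=d_2c_1-d_1c_2$. It lies in $\cM^{T_3}$, since $d_3h=d_2d_1c_3-d_1d_2c_3=0$. Adding elements of $\cM^{T_3}$ to $c_1$ and $c_2$ preserves \eqref{partial}.

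The idea of the next lemma is to lift each $T_j$ to $\Sigma\times\Z$, shifting the second coordinate by $c_j$, and to divide by the lift of $T_3$. The other two lifts then act on the quotient, which is the tower of height $c_3$ over $\Sigma$.

\begin{lemma}\label{tower}
Let $c$ satisfy \eqref{partial} with $c_3\ge1$, and let $N=\max c_3$. One can associate with $c$ a projection $p\in M_N(C(\Sigma))$ of rank $c_3$, and elements $v_j\in M_N(D)u_j$ with $v_j^*v_j=v_jv_j^*=p$ for $j=1,2$, so that:
\begin{enumerate}
\item replacing $c_1$ by $c_1-g$, where $g\in\cM^{T_3}$, adds $\iota\kappa(g)$ to $[v_1]\in K_1(B)$;
\item $[v_2v_1v_2^*]=[v_1]-\iota\kappa(h)$ in $K_1(B)$, where $h$ is the defect of $c$;
\item if $c$ is a cocycle, then $v_2v_1v_2^*=e(\theta)v_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the $*$-algebra of $\Z\times\Z$ matrices over $A$ with finitely many nonzero diagonals. It contains $A$ as the constant diagonal matrices, $C(\Sigma\times\Z)$ as diagonal matrices, and the shift $S$ with entries $S_{k+1,k}=1$. For $f\in\cM$ put $S^f=\sum_m\chi_{\{f=m\}}S^m$. Then $S^fS^g=S^{f+g}$ and $u_jS^f=S^{T_jf}u_j$. Let
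\[
U_j=S^{c_j}u_j,\qquad U=U_3.
\]
By \eqref{partial}, the unitaries $U_1$ and $U_2$ commute with $U$. So does $S^g$ for $g\in\cM^{T_3}$, and
\begin{equation}\label{commutator}
U_2U_1U_2^*=e(\theta)\,S^hU_1.
\end{equation}

Let $p$ be the indicator function of $\{(x,k):0\le k<c_3(x)\}$. Then $p_m=U^mpU^{-m}$ is the indicator function of $\{(x,k):f_m(x)\le k<f_{m+1}(x)\}$, where $f_0=0$ and $f_{m+1}-f_m=T_3^mc_3\ge1$. These sets partition $\Sigma\times\Z$, and each level $\Sigma\times\{k\}$ meets only finitely many of them. For $a$ commuting with $U$, the sum
\[
\Phi(a)=\sum_{m\in\Z}pU^{-m}ap=\sum_{m\in\Z}U^{-m}p_m\,ap\;\in\;pM_N(A)p
\]
is therefore finite. Clearly $\Phi(1)=p$ and $\Phi(a^*)=\Phi(a)^*$. Also
\[
\Phi(a)\Phi(b)=\sum_{m,l}pU^{-m-l}a\,p_l\,bp=\Phi(ab),
\]
so $\Phi$ is a $*$-homomorphism on the commutant of $U$. We set $v_j=\Phi(U_j)$, which has entries in $Du_j$.

Replacing $c_1$ by $c_1-g$ leaves $\Phi$ unchanged and replaces $v_1$ by $\Phi(S^{-g})v_1$. By \eqref{commutator}, $v_2v_1v_2^*=e(\theta)\Phi(S^h)v_1$. All three assertions thus follow once we show that
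\begin{equation}\label{shift}
[\Phi(S^{-g})]=\kappa(g)\quad\text{in }K_1(D),\qquad g\in\cM^{T_3}.
\end{equation}
Let $q\le p$ be the indicator function of level $0$. Since $p_{-1}$ equals $1$ on level $-1$,
\[
\Phi(S^{-1})=S^{-1}(p-q)+US^{-1}q=\pi\,(p-q+u_3q),\qquad \pi=S^{-1}(p-q)+S^{c_3-1}q.
\]
Over each $x\in\Sigma$, the matrix $\pi$ permutes the $c_3(x)$ levels cyclically. It is a unitary of $pM_N(C(\Sigma))p$. If $E$ is clopen and $T_3$-invariant, then $\chi_E$ is central in $D$ and $\Phi(S^{-\chi_E})=\chi_E\Phi(S^{-1})+(1-\chi_E)p$. The class of this element is $[\chi_E\pi]+[\chi_Eu_3]=\kappa(\chi_E)$, because $K_1(C(\Sigma))=0$. Both sides of \eqref{shift} are additive in $g$, so this proves \eqref{shift}.
\end{proof}

\begin{proposition}\label{one}
If $\Theta_{13}=\Theta_{23}=0$ and $\theta=\Theta_{12}$, then
\[
G(\Theta)=\Z[\mu]+\theta F,\qquad\text{where }F=\{\mu(c_3):c\text{ is a cocycle}\}\subset\Z_{12}[\mu].
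\]
In particular $G(0)=\Z[\mu]$.
\end{proposition}

\begin{proof}
The inclusion $F\subset\Z_{12}[\mu]$ follows from \eqref{partial}. By Proposition \ref{2D}, $\tau(K_0(B))=\Z[\mu]$. By Theorem \ref{pimsner}, we must show that $\rho_\alpha$ has range $\theta F$ modulo $\Z[\mu]$.

Let $c$ be a cocycle with $c_3\ge1$. The element $v_2$ is homogeneous for $A=B\rtimes_\alpha\Z$, so Lemmas \ref{tower}(3) and \ref{homogeneous}(3) show that $[v_1]$ is $\alpha$-invariant and
\begin{equation}\label{value}
\rho_\alpha[v_1]=\theta\,\tau(p)=\theta\,\mu(c_3).
\end{equation}
Since $(0,0,1)$ is a cocycle, every cocycle is a difference of two with $c_3\ge1$. Hence the range contains $\theta F$.

Conversely, let $x\in K_1(B)^\alpha$. The class $[u_1]$ is invariant, with $\rho_\alpha[u_1]=\theta\in\theta F$ and $\partial[u_1]=[1]$. After adding a multiple of it to $x$, we may assume that $\partial x$ is represented by a function $c_3\ge1$. By \eqref{invariant}, there are $c_1,c_2$ satisfying \eqref{partial}. We now correct $c_1$ and then $c_2$.

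Since $\partial[v_1]=[p]=\partial x$, exactness gives $x=[v_1]+\iota\kappa(g)$ for some $g\in\cM^{T_3}$. Replace $c_1$ by $c_1-g$. By Lemma \ref{tower}(1), we then have $x=[v_1]$.

Let $h$ be the defect of the new triple. By Lemmas \ref{homogeneous}(3) and \ref{tower}(2),
\[
x=\alpha_*x=[v_2v_1v_2^*]=x-\iota\kappa(h).
\]
Exactness gives $h=d_1g'$ for some $g'\in\cM^{T_3}$. Replacing $c_2$ by $c_2+g'$ makes $c$ a cocycle and does not change $v_1$. So $\rho_\alpha(x)=\theta\mu(c_3)\in\theta F$ by \eqref{value}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3D}]
Switch off $\Theta_{13}$ and then $\Theta_{23}$ by Proposition \ref{remove}, and apply Proposition \ref{one} to the remaining field.
\end{proof}

\section{The reverse inclusion}\label{reverse}

\subsection{Strongly minimal actions}
Following \cite{BM}, an action of $\Z^3$ is \emph{strongly minimal} if each $T_j$ is minimal. For fields with one component, we recover the equality asserted in \cite[Section 7.2]{BM}.

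\begin{corollary}
Suppose that $\Theta_{13}=\Theta_{23}=0$ and that the natural map $(\cM^{T_3})_{T_1,T_2}\to\cM_{T_1,T_2}$ is injective. The latter holds if $T_3$ is minimal. Then $G(\Theta)=\Z[\mu]+\Theta_{12}\Z_{12}[\mu]$.
\end{corollary}

\begin{proof}
Let $c_3$ represent a class in $(\cM_{T_3})^{T_1,T_2}$, and choose $c_1,c_2$ satisfying \eqref{partial}. The defect $h$ vanishes in $\cM_{T_1,T_2}$. By injectivity, $h=d_2g_1-d_1g_2$ with $g_1,g_2\in\cM^{T_3}$. Then $(c_1-g_1,c_2-g_2,c_3)$ is a cocycle, so $F=\Z_{12}[\mu]$ in Proposition \ref{one}. If $T_3$ is minimal, then $\cM^{T_3}=\Z$, and integration against $\mu$ shows that the map is injective.
\end{proof}

Some restriction on the field is necessary.

\begin{proposition}\label{example}
There are a free strongly minimal action of $\Z^3$ and a field $\Theta$ for which the inclusion \eqref{main} is strict.
\end{proposition}

\begin{proof}
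Let $Y$ be the ring of $3$-adic integers, and choose units $a_1,a_2,a_3\in Y$ which are linearly independent over $\Z$. On $\Sigma=\Z/2\times Y$, with Haar measure $\mu$, let $T_j$ be translation by $(1,a_j)$. The action is free. Each $T_j$ is minimal, because $(1,a_j)$ generates every quotient $\Z/2\times\Z/3^k$. We have $\Z[\mu]=\frac12\Z[\frac13]$. Fix an irrational $\theta$ and put
\[
\Theta_{12}=\theta,\qquad\Theta_{13}=0,\qquad\Theta_{23}=-\theta.
\]
Each $T_j$ exchanges $E=\{0\}\times Y$ with its complement. Thus $d_1\chi_E=d_2\chi_E=d_3\chi_E$, so $\frac12\in\Z_{12}[\mu]$ and $\theta/2$ belongs to the magnetic frequency group.

The unitary $u_3u_1^*$ commutes with $u_1$ and $u_2$. Hence $(A,\tau)$ is also the algebra and trace attached to the generators $T_1,T_2,T_3'=T_3T_1^{-1}$ and the field whose only component is $\Theta_{12}=\theta$. By Theorem \ref{3D} for these generators, every label lies in $\Z[\mu]+\theta\mu(f)$ for some $f\in\cM$ with $d_1f\in(T_3'-1)\cM$. Since $T_3'$ preserves $E$, we have $\int_Ed_1f\,d\mu=0$. This says that $f$ has the same integral over $E$ as over its complement, so $\mu(f)\in2\Z[\mu]=\Z[\frac13]$. Therefore $G(\Theta)\subset\Q+\theta\,\Z[\frac13]$, which does not contain $\theta/2$.
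\end{proof}

\begin{remark}
This disproves Conjecture 2 and Corollary 7.6 of \cite{BM} as stated. In the discussion after \cite[Corollary 7.2]{BM}, the range of a sum of three homomorphisms is identified with the sum of their ranges. Only one inclusion holds in general, and it is the one needed for their proof of \eqref{main}.
\end{remark}

\subsection{An explicit construction of labels}
Assume now that the action is minimal and that $\Theta_{13}=\Theta_{23}=0$. Let $\Lambda$ be a nonempty clopen set whose class in $\cM_{T_3}$ is invariant under $T_1$ and $T_2$. Hypothesis (H) of \cite[Section 8]{BM} provides nonempty clopen sets $E_1,\dots,E_r$ such that:
\begin{itemize}
\item the sets $O_i=\bigcup_{k\in\Z}T_3^kE_i$ are pairwise disjoint;
\item $\Lambda$ is a finite disjoint union of members of the families $\cF_i=\{T_3^kE_i:k\in\Z\}$;
\item each of the sets $T_1E_i$ and $T_2E_i$ belongs to one of these families.
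\end{itemize}
Let $R=C^*(u_1,u_2)$ be the twisted group $C^*$-algebra of $\Z^2$. The following is \cite[Theorem 8.1]{BM}.

\begin{theorem}
Under these assumptions there is, for some $N$, a $*$-homomorphism $\Phi_\Lambda:R\to M_N(A)$ with $\tau\circ\Phi_\Lambda=\mu(\Lambda)\,\tau$. In particular, the induced map on $K_0$ multiplies the trace by $\mu(\Lambda)$.
\end{theorem}

\begin{proof}
The group $\Z^2$, acting through $T_1$ and $T_2$, permutes the families $\cF_i$. It does so transitively, since the union of the $O_i$ over one orbit is open and invariant, hence equal to $\Sigma$. So all the $E_i$ have the same measure. Integration over $O_i$ factors through $\cM_{T_3}$, so the invariance of the class of $\Lambda$ shows that $\mu(\Lambda\cap O_i)$ does not depend on $i$. Thus $\mu(\Lambda)=mr\,\mu(E_1)$ for an integer $m\ge1$.

The stabiliser $L\subset\Z^2$ of $\cF_1$ has index $r$. By choosing its values on a basis of $L$, we find a homomorphism $k:L\to\Z$ with $T_1^{l_1}T_2^{l_2}T_3^{k(l)}E_1=E_1$ for all $l\in L$. Write $u^l=u_1^{l_1}u_2^{l_2}$, and let $R_L\subset R$ be the twisted group $C^*$-algebra of $L$. Since $u_3$ commutes with $u_1$ and $u_2$, the assignment
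\[
u^l\longmapsto\chi_{E_1}u^lu_3^{k(l)}
\]
defines a $*$-homomorphism $R_L\to A$. It multiplies the trace by $\mu(E_1)$.

If $g_1,\dots,g_r$ represent the cosets of $L$, then $u^{g_1},\dots,u^{g_r}$ is an orthonormal basis of $R$ as a right Hilbert $R_L$-module. Left multiplication gives a $*$-homomorphism $R\to M_r(R_L)$ which multiplies the trace by $r$. Compose the two maps, and take for $\Phi_\Lambda$ the direct sum of $m$ copies of the result.
\end{proof}

\end{document}
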